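# Jacobi's criterion with variable endpoints: a proof by successive elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Quittner's necessary and sufficient conditions for weak minimizers of one-dimensional variational problems with fixed and free endpoint components. We split an arbitrary variation into one Jacobi field and a fixed number of pieces, over which the second variation is additive. Each piece is uniformly small compared with its Sobolev norm, so the Legendre condition alone controls it. This gives coercivity directly, from one integration by parts and the Cauchy–Schwarz inequality.

## 1. The theorem

Let $f=f(x,u,p)$ be of class $C^2$ on $[a,b]\times\mathbb R^N\times\mathbb R^N$, and let
$$\Phi(u)=\int_a^b f(x,u,u')\,dx .$$
Let $W=W^{1,2}([a,b],\mathbb R^N)$, with norm $\|v\|^2=\int_a^b(|v|^2+|v'|^2)\,dx$. We write $\|v\|_\infty$ for the maximum norm. Fix linear subspaces $L_a,L_b\subset\mathbb R^N$ and put
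$$X=\{v\in W:\ v(a)\in L_a,\ v(b)\in L_b\}.$$
A function $u^0\in C^1$ is a *weak minimizer* if $\Phi(u^0+v)\ge\Phi(u^0)$ for all $v\in X\cap C^1$ of sufficiently small $C^1$ norm. It is *strict* if the inequality is strict for $v\neq0$.

A superscript $0$ denotes evaluation at $(x,u^0(x),(u^0)'(x))$. Put
$$P=(f^0_{p_ip_j}),\qquad Q=(f^0_{p_iu_j}),\qquad R=(f^0_{u_iu_j}).$$
We assume throughout that $u^0$ satisfies the Euler equation, the natural boundary conditions and the strengthened Legendre condition:
$$(f_p^0)'=f_u^0,\qquad f_p^0(a)\perp L_a,\quad f_p^0(b)\perp L_b,\qquad P\ge c^0I\ \text{ for some }c^0>0 .$$

Define
$$Bv=Pv'+Qv,\qquad Cv=Q^Tv'+Rv,\qquad \Psi(v,w)=\int_a^b(Bv\cdot w'+Cv\cdot w)\,dx .$$
The form $\Psi$ is symmetric and continuous on $W$, and $\Psi(v):=\Psi(v,v)$ is the second variation. We call $\Psi$ *coercive* on $X$ if $\Psi(v)\ge\kappa\|v\|^2$ on $X$ for some $\kappa>0$.

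The Jacobi equation is $(Bh)'=Ch$. Since $P$ is invertible, this is a first-order linear system for the pair $(h,Bh)$, with continuous coefficients. The value of the pair at any one point can be prescribed freely and determines the solution. Hence
$$H=\{h:\ (Bh)'=Ch,\quad h(a)\in L_a,\quad Bh(a)\perp L_a\}$$
has dimension $N$. Let $U(x)$ be a matrix whose columns form a basis of $H$, and let $D=\det U$. Note that $H\cap X=\{h\in H:h(b)\in L_b\}$.

**Theorem 1.**

**(i)** *Suppose that $D(y)=0$ for some $y\in(a,b)$, or that $Bh(b)\cdot h(b)<0$ for some $h\in H\cap X$. Then $\Psi$ takes a negative value on $X$, and $u^0$ is not a weak minimizer.*

**(ii)** *Suppose that $D\ne0$ on $(a,b]$, and that $Bh(b)\cdot h(b)>0$ for every nonzero $h\in H\cap X$. Then $\Psi$ is coercive on $X$, and $u^0$ is a strict weak minimizer.*

**(iii)** *Suppose that some $h\in H$ satisfies $h(b)=0$ and $Bh(b)\notin L_b^\perp$. Then $\Psi$ takes a negative value on $X$, and $u^0$ is not a weak minimizer. Such an $h$ exists whenever $D(b)=0$ and $L_b=\mathbb R^N$.*

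This contains the main theorem of Quittner [11, Theorem 8], on which his stability results for twisted rods rest. He assumes $f\in C^3$ and takes coordinate subspaces
$$L_x=\{\xi:\ \xi_i=0\text{ for }i\in I_x^{\mathcal D}\},\qquad x=a,b.$$
His $H_{\mathcal D,b}$ is our $H\cap X$. His alternative $I_b^{\mathcal N}=\emptyset$ in (ii) is the case $L_b=\{0\}$, where $D(b)\neq0$ makes our endpoint condition vacuous. In (iii), the condition $Bh(b)\notin L_b^\perp$ says that $B_ih(b)\ne0$ for some free index $i$. His further assumption there, that $D\neq0$ on $(a,b)$, is not needed.

## 2. Known proofs and what is new

Criteria of this kind have a long history. See Morse [9], Zeidan [13], Zezza [14], Kratz [8] and the survey [12]. The substantial assertion is (ii), for which there are two standard methods.

**Continuation.** Quittner [11, Proposition 9] studies the infimum $\lambda_1(y)$ of $\Psi$ over normalized variations supported in $[a,y]$. He uses the continuity of $\lambda_1$, obtains a minimizer by weak compactness when $\lambda_1(y)=0$, and proves that it is regular and solves the Jacobi equation with the natural boundary conditions. A further argument treats the free end $b$. This method is in the tradition of Hestenes [7] and Zezza [14]. Fenucci [3, Theorem 3.1] has recently used it for periodic problems.

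**Completion of the square.** The shortest proofs I know use the Picone identity or, equivalently, a symmetric solution of a Riccati equation [4, 5, 6, 8, 10]. They have three tasks.

1. Establish the identity, using the symmetry of $U^TBU$.
2. Deal with the singularity of $U^{-1}$ at $a$, which occurs whenever $L_a\ne\mathbb R^N$. One can perturb the Jacobi fields, factor out their zeros, or pass to a limit.
3. Improve positivity to coercivity, by compactness, by perturbing the coefficients, or by estimating the solution of a further differential equation.

Hager [6] gives a concise version for scalar problems with fixed ends. Piccione and Tausk [10, Lemma 2.2 and Corollary 2.3] carry out the first two tasks for geodesics starting on a submanifold. For the perturbation argument in the third, see [3, Lemma 4.2].

**What is new.** The contribution of this note is the proof of (ii) in Section 3.2. It uses only the integration by parts (1), which is needed for the necessary conditions anyway, and elementary inequalities. A single finite decomposition gives coercivity and treats both endpoints.

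In particular, the proof has no auxiliary minimization, weak compactness, regularity argument or continuity in a parameter. It also avoids all three tasks above. There is no Picone or Riccati identity. The matrix $U^{-1}$ is never differentiated and never used near $a$. There is no intermediate positivity statement to improve. I have not found this argument in the literature.

**Borrowed ideas.** Replacing an initial arc of a competitor by an extremal is Weierstrass's construction [2]. Using a fine partition recalls Morse's broken extremals [9], although we solve no boundary value problems on the subintervals. Splitting off one Jacobi field at $b$ is the usual reduction to a fixed final endpoint ([10, Theorem 2.7], [11]). Our observation is that repeating this splitting along a suitable partition proves the fixed-endpoint case as well. The truncation in Section 3.3 (see [1]) and the Taylor argument in Section 3.4 are classical.

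## 3. Proof of Theorem 1

### 3.1. Integration by parts

Let $h\in H$, and let $w\in W$ satisfy $w(a)\in L_a$. Then $(Bh\cdot w)'=Bh\cdot w'+Ch\cdot w$ and $Bh(a)\cdot w(a)=0$. Therefore
$$\int_a^y(Bh\cdot w'+Ch\cdot w)\,dx=Bh(y)\cdot w(y)\qquad(a\le y\le b).\tag{1}$$
In particular,
$$\Psi(h)=Bh(b)\cdot h(b)\qquad(h\in H).\tag{2}$$

### 3.2. Coercivity in case (ii)

**The partition.** Since $P\ge c^0I$ and $Q,R$ are bounded, Young's inequality gives constants $c,M>0$ with
$$\Psi(w)\ge 2c\|w\|^2-M\|w\|_\infty^2\qquad(w\in W).$$
Fix $\delta\in(0,b-a)$ with $M\delta\le c$. Then
$$\|w\|_\infty^2\le\delta\|w\|^2\quad\Longrightarrow\quad\Psi(w)\ge c\|w\|^2.\tag{3}$$

The matrix $U(y)^{-1}$ is continuous on $[a+\delta,b]$, and $h(x)=U(x)U(y)^{-1}h(y)$ for $h\in H$. So there is $K\ge1$ such that
$$\|h\|_\infty^2\le K|h(y)|^2\qquad(h\in H,\ \ a+\delta\le y\le b).\tag{4}$$
Fix a partition $a=y_0<y_1<\dots<y_m=b$ with
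$$y_1=a+\delta,\qquad y_j-y_{j-1}\le\delta/K\quad(j\ge2).$$

**The decomposition.** Let $v\in X$. For $j=1,\dots,m$ there is $h_j\in H$ with $h_j(y_j)=v(y_j)$, because $D(y_j)\neq0$. Put $v_0=v$ and
$$v_j=\begin{cases}h_j&\text{on }[a,y_j],\\ v&\text{on }[y_j,b],\end{cases}\qquad\qquad w_j=v_{j-1}-v_j .$$
The functions $v_j,w_j$ belong to $X$, and $v_m=h_m\in H\cap X$.

Since $v_j=h_j$ on $[a,y_j]$ and $w_j=0$ on $[y_j,b]$, identity (1) gives $\Psi(v_j,w_j)=0$. Thus $\Psi(v_{j-1})=\Psi(v_j)+\Psi(w_j)$. Summing over $j$, we obtain
$$v=h_m+\sum_{j=1}^m w_j,\qquad \Psi(v)=\Psi(h_m)+\sum_{j=1}^m\Psi(w_j).\tag{5}$$

**Each $w_j$ satisfies the hypothesis of (3).** On $[y_j,b]$ it vanishes. On $[y_{j-1},y_j]$, the Cauchy–Schwarz inequality gives
$$|w_j(x)|^2=\Big|\int_x^{y_j}w_j'\Big|^2\le(y_j-y_{j-1})\|w_j\|^2\le\delta\|w_j\|^2 .$$
This settles $j=1$. If $j\ge2$, then on $[a,y_{j-1}]$ the function $w_j$ coincides with $h_{j-1}-h_j\in H$. There, (4) and the preceding line give
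$$|w_j(x)|^2\le K|w_j(y_{j-1})|^2\le K(y_j-y_{j-1})\|w_j\|^2\le\delta\|w_j\|^2 .$$
Hence $\Psi(w_j)\ge c\|w_j\|^2$ for every $j$.

**Conclusion.** By (2) and the hypothesis, $\Psi$ is positive definite on the finite-dimensional space $H\cap X$. Choose $c_1\in(0,c]$ with $\Psi(h)\ge c_1\|h\|^2$ on that space. Then (5) gives
$$\Psi(v)\ \ge\ c_1\Big(\|h_m\|^2+\sum_{j=1}^m\|w_j\|^2\Big)\ \ge\ \frac{c_1}{m+1}\,\|v\|^2 .$$
Neither $c_1$ nor $m$ depends on $v$, so $\Psi$ is coercive on $X$.

### 3.3. Negative values in cases (i) and (iii)

If $h\in H\cap X$ and $Bh(b)\cdot h(b)<0$, then $\Psi(h)<0$ by (2).

In the remaining cases there are $y\in(a,b]$ and a nonzero $h\in H$ with $h(y)=0$. Uniqueness for the Jacobi equation gives $Bh(y)\ne0$. Let $g\in X$ equal $h$ on $[a,y]$ and $0$ on $[y,b]$. By (1), $\Psi(g,v)=Bh(y)\cdot v(y)$ for all $v\in X$. In particular $\Psi(g)=0$, so
$$\Psi(v+tg)=\Psi(v)+2t\,Bh(y)\cdot v(y)\qquad(t\in\mathbb R).$$
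This is negative for some $t$, provided we can choose $v\in X$ with $Bh(y)\cdot v(y)\ne0$.

In case (i) we have $y<b$, so $v(y)$ can be any vector in $\mathbb R^N$. In case (iii) we have $y=b$, so $v(y)$ can be any vector in $L_b$, and $Bh(b)\notin L_b^\perp$. A suitable $v$ therefore exists in both cases.

If $D(b)=0$ and $L_b=\mathbb R^N$, take any nonzero $h\in H$ with $h(b)=0$. Then $Bh(b)\notin\{0\}=L_b^\perp$, which proves the last sentence of (iii).

### 3.4. From $\Psi$ to $\Phi$

For $v\in X\cap C^1$, the first variation is
$$\int_a^b(f_p^0\cdot v'+f_u^0\cdot v)\,dx=\big[f_p^0\cdot v\big]_a^b=0 .$$
The second derivatives of $f$ are uniformly continuous on compact sets. Taylor's formula, applied to the integrand, therefore gives
$$\Phi(u^0+v)-\Phi(u^0)=\tfrac12\Psi(v)+o(1)\,\|v\|^2\qquad\text{as }\|v\|_{C^1}\to0 .\tag{6}$$
If $\Psi$ is coercive, (6) shows that $u^0$ is a strict weak minimizer.

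Suppose instead that $\Psi$ takes a negative value on $X$. Every element of $X$ is an affine function in $X$ plus an element of $W_0^{1,2}$, so $X\cap C^1$ is dense in $X$. Thus $\Psi(v)<0$ for some $v\in X\cap C^1$. By (6), $\Phi(u^0+tv)<\Phi(u^0)$ for all small $t\ne0$, and $u^0$ is not a weak minimizer. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

The conditions of Theorem 1 describe the sign of the second variation completely. Quittner [11, Remark 10(iii)] proves part (a) below, and proves part (b) when $L_b=\{0\}$ or $L_b=\mathbb R^N$. Characterizations for general endpoint conditions are known in the theory of linear Hamiltonian systems [8, 12]. We include the short deduction for arbitrary $L_b$.

**Proposition 2.**

**(a)** *$\Psi$ is coercive on $X$ if and only if the hypothesis of (ii) holds.*

**(b)** *$\Psi$ takes a negative value on $X$ if and only if the hypothesis of (i) or that of (iii) holds.*

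*Proof.* Theorem 1 gives both "if" statements.

(a) Let $\Psi$ be coercive. If $D(y)=0$ for some $y\in(a,b]$, the function $g$ of Section 3.3 is nonzero and has $\Psi(g)=0$, which is impossible. The endpoint inequality follows from (2).

(b) Suppose that neither hypothesis holds. We show that $\Psi\ge0$ on $X$.

First let $w\in X$ satisfy $w(b)=0$. If $w$ vanishes on $[z,b]$ for some $z\in(a,b)$, then $\Psi(w)\ge0$ by Theorem 1(ii), applied on $[a,z]$ with the right end fixed. Such functions are dense in $\{w\in X:w(b)=0\}$. Indeed, one can subtract from $w$ a smooth function that has the same value at $a$ and vanishes near $b$, and then use the density of $C_c^\infty$ in $W_0^{1,2}$. Hence $\Psi(w)\ge0$ whenever $w\in X$ and $w(b)=0$.

Next put $E=\{k(b):k\in H\}$ and $H_0=\{h\in H:h(b)=0\}$. For $h\in H_0$ and $k\in H$, identity (1) gives
$$Bh(b)\cdot k(b)=\Psi(h,k)=\Psi(k,h)=Bk(b)\cdot h(b)=0 .$$
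So $h\mapsto Bh(b)$ maps $H_0$ into $E^\perp$. This map is injective by uniqueness, and $\dim H_0=N-\dim E$, so it is onto. Since the hypothesis of (iii) fails, $E^\perp\subset L_b^\perp$. That is, $L_b\subset E$.

Given $v\in X$, we can therefore choose $h\in H\cap X$ with $h(b)=v(b)$. By (1) and (2),
$$\Psi(v)=Bh(b)\cdot h(b)+\Psi(v-h).$$
The first term is nonnegative because the hypothesis of (i) fails. The second is nonnegative because $(v-h)(b)=0$. ∎

**Remark.** Sections 3.1–3.3 apply unchanged to quadratic forms with bounded measurable coefficients, with $h$ and $Bh$ absolutely continuous.

Section 3.2 also applies to functions with values in a Hilbert space, with norm-continuous operator coefficients and closed subspaces $L_a,L_b$. One assumes that evaluation $h\mapsto h(y)$ is an isomorphism from $H$ onto that space for each $y\in(a,b]$, and that $\Psi$ is coercive on $H\cap X$. These assumptions supply $K$, the $h_j$ and $c_1$, which are the only places where finite dimension was used. In infinite dimension the compact embedding used in [11] is unavailable.
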